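\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{times}

\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\DeclareMathOperator\BOHT{BOHT}
\DeclareMathOperator\HSBM{HSBM}
\DeclareMathOperator\Pois{Pois}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of Kesten-Stigum tightness for the hypergraph stochastic block model and reconstruction on hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider weak recovery of two symmetric communities in the $r$-uniform hypergraph stochastic block model. Gu and Pandey \cite{GPa24} proved that, for $r\le 6$ and large expected degree, recovery is impossible at and below the Kesten-Stigum (KS) threshold. Their proof combines a Gaussian approximation, a computer evaluation of integrals, and a long moment expansion of belief propagation on hypertrees.

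  We give a short proof of this theorem that can be checked by hand. It shows that one quantity, the Hellinger distance carried by a single hyperedge, decreases at every step of belief propagation. The proof covers assortative and disassortative models, the critical case, and both Poisson and regular hypertrees.

  One further use of convexity removes the degree assumption for assortative block models. For $r=6$ this closes a range of parameters left open in \cite{Gu26}.
\end{abstract}

\section{Introduction} \label{sec:intro}

\subsection{Hypergraph stochastic block model} \label{sec:intro:hsbm}
The hypergraph stochastic block model (HSBM) describes a network in which hidden communities influence which groups of vertices interact. Fix an integer $r\ge 2$ and reals $a,b\ge 0$, not both zero. In $\HSBM(n,r,a,b)$, the vertices $1,\ldots,n$ carry independent uniform labels $X_u\in\{\pm 1\}$. Given the labels, the $r$-sets of vertices become hyperedges independently, with probability $a/\binom n{r-1}$ for a monochromatic set and $b/\binom n{r-1}$ for any other set. The limiting expected degree and the signal strength are
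\begin{align} \label{eqn:params}
  d=\frac{a+(2^{r-1}-1)b}{2^{r-1}},\qquad
  \lambda=\frac{a-b}{a+(2^{r-1}-1)b}\in\left[-\frac1{2^{r-1}-1},1\right].
\end{align}
The model is called assortative if $\lambda\ge 0$. Weak recovery is possible if, for some $\epsilon>0$, an estimator that sees only the hypergraph agrees with $X$ or with $-X$ on at least $(\frac12+\epsilon)n$ vertices, with probability tending to $1$.

The Kesten-Stigum (KS) threshold is $(r-1)d\lambda^2=1$. \cite{ACKZ15} predicted a transition there, and \cite{PZ21,SZ22} gave algorithms that succeed above it. \cite{GPo23} proved the matching impossibility result for $r=3,4$ with $\lambda\ge0$, and for every $r$ with $\lambda\ge\frac15$. The main theorem of \cite{GPa24} treats all $r\le 6$ and both signs of $\lambda$ at large degree. The same paper shows that the theorem fails for $r\ge7$. Our first goal is a simple proof of that theorem.

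\begin{theorem}[Large degree, HSBM, \cite{GPa24}] \label{thm:hsbm}
  There is a constant $d_0$ with the following property. If $2\le r\le 6$, $d\ge d_0$ and $(r-1)d\lambda^2\le1$, then weak recovery is impossible for $\HSBM(n,r,a,b)$.
\end{theorem}

More recently, \cite{Gu26} established tightness for $r=3,4$ and all $\lambda$, for $r=5$ and $\lambda\ge-\frac1{18}$, and for $r=6$ and $\lambda\ge\frac1{46}$, in part by a rigorous computer implementation of population dynamics. This gives a second proof of Theorem~\ref{thm:hsbm} for $r\le5$, but not for $r=6$. That work also points out that a single transition in $\lambda$ between tightness and non-tightness, if it exists, would force tightness for $r=6$ and all $\lambda\ge0$. Our method yields this conclusion unconditionally.

\begin{theorem}[Any degree, assortative HSBM] \label{thm:hsbm-assort}
  If $2\le r\le6$, $a\ge b$ and $(r-1)d\lambda^2\le1$, then weak recovery is impossible for $\HSBM(n,r,a,b)$.
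\end{theorem}

To our knowledge, the case $r=6$ of Theorem~\ref{thm:hsbm-assort} is new.

\subsection{Reconstruction on hypertrees} \label{sec:intro:boht}
Both theorems come from the local limit of the HSBM, which is the broadcasting on hypertrees (BOHT) model. Let $D$ be either $\Pois(d)$ or the point mass at an integer $d$. We call these the Poisson case and the regular case. Starting from a root $\rho$, give each vertex an independent $D$-distributed number of downward hyperedges, each containing $r-1$ new children. The root label $\sigma_\rho$ is uniform on $\{\pm1\}$. Independently across the downward hyperedges of a vertex $u$, the children receive the labels $z\in\{\pm1\}^{r-1}$ with probability
\begin{align} \label{eqn:broadcast}
  \frac{1-\lambda}{2^{r-1}}+\lambda\,\mathbf 1\{z_1=\cdots=z_{r-1}=\sigma_u\}.
\end{align}
Here $\lambda$ lies in the interval in Eq.~\eqref{eqn:params}. This defines $\BOHT(r,\lambda,D)$.

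Let $Y_k$ consist of the hypertree down to depth $k$ and the labels at depth $k$. Reconstruction is impossible if the mutual information $I(\sigma_\rho;Y_k)$ tends to $0$. We use the following standard reduction, which extends the one for graphs in \cite{MNS15}. It is also an external input to \cite{GPa24} and \cite{Gu26}, and it is the only result from the literature on which our proofs depend.

\begin{theorem}[Reduction to hypertrees, {\cite[Theorem 5.15]{Gu23}}] \label{thm:reduction}
  Let $d,\lambda$ be given by Eq.~\eqref{eqn:params}. Impossibility of reconstruction for $\BOHT(r,\lambda,\Pois(d))$ implies impossibility of weak recovery for $\HSBM(n,r,a,b)$.
\end{theorem}

Theorems~\ref{thm:hsbm} and~\ref{thm:hsbm-assort} therefore follow from the next two statements.

\begin{theorem}[Large degree, BOHT, \cite{GPa24}] \label{thm:boht}
  There is a constant $d_0$ with the following property. If $2\le r\le6$, $d\ge d_0$ and $(r-1)d\lambda^2\le1$, then reconstruction is impossible for $\BOHT(r,\lambda,D)$, in the Poisson case and in the regular case.
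\end{theorem}

\begin{theorem}[Any degree, assortative BOHT] \label{thm:boht-assort}
  If $2\le r\le6$, $\lambda\in[0,1]$ and $(r-1)d\lambda^2\le1$, then reconstruction is impossible for $\BOHT(r,\lambda,\Pois(d))$.
\end{theorem}

\cite{GPa24} proved Theorem~\ref{thm:boht} by the method of \cite{Sly11,MSS23}, which follows the $\chi^2$-information $x_k$ between $\sigma_\rho$ and $Y_k$ through two stages. First, a Gaussian approximation from \cite{GPo23} and a computer-verified inequality show that $x_k$ becomes small. Then crude and fine moment expansions, together with a proof that a fourth moment eventually becomes $O(x_k^2)$, show that a small $x_k$ tends to $0$.

Our proof has one stage. Let $s_k$ be $d$ times the squared Hellinger distance between the two conditional laws of what is observed through one hyperedge at the root. We prove, for large $d$ and every $k\ge1$, that
\begin{align}
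  s_k&\ge x_k+2.21x_k^3, \label{eqn:intro-vertex}\\
  s_{k+1}&\le x_k+2.2x_k^3+O(|\lambda|)\,(s_k-x_k). \label{eqn:intro-edge}
\end{align}
Since $|\lambda|\le d^{-1/2}$, subtraction gives $s_k-s_{k+1}\ge0.007x_k^3$, and so $x_k\to0$.

There are two reasons to use the Hellinger distance. First, it controls a characteristic function of the log-likelihood ratio. This gives a one-sided Gaussian comparison that has no error term in the Poisson case, and leads to Eq.~\eqref{eqn:intro-vertex} without a limit theorem. Second, the gap $s_k-x_k$ dominates the fourth moment of the posterior mean. The fourth-order error in Eq.~\eqref{eqn:intro-edge} is thus a small fraction of that gap and needs no recursion of its own.

Several ingredients come from earlier work. The division of belief propagation into a hyperedge step and a vertex step is used in \cite{GPo23,GPa24}, and the polynomial in Eq.~\eqref{eqn:V2} below appears in their Gaussian limit. Paying for a loss at the hyperedge with a gain at the vertex is the principle behind the $\chi^2$ analysis of \cite{Gu26}. The Hellinger affinity, or Bhattacharyya coefficient, serves as a potential for belief propagation in \cite{ACGP21}. The characteristic function we use is a form of the Hellinger transform \cite{LeC86}, and is used in coding theory to bound error probabilities from below \cite[Chapter 4]{RU08}.

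\subsection{Organization} \label{sec:intro:org}
Section~\ref{sec:boht} proves Theorem~\ref{thm:boht}, and Section~\ref{sec:assort} proves Theorem~\ref{thm:boht-assort}. Appendix~\ref{sec:calculus} verifies a one-variable inequality. Appendix~\ref{sec:discuss} comments on the method and on what remains open.

\section{Reconstruction on hypertrees} \label{sec:boht}
Write $m=r-1$. In this section we assume $1\le m\le5$, $md\lambda^2\le1$ and $-\frac1{2^m-1}<\lambda<1$.

\subsection{Preliminaries} \label{sec:boht:prelim}
We list hyperedges and children in their order of generation, which is independent of the labels. Let $\mu_k$ be the law of $Y_k$, and put
\begin{align}
  \theta_k=\bE[\sigma_\rho\mid Y_k],\qquad x_k=\bE\theta_k^2.
\end{align}
By Bayes' rule, the law of $Y_k$ given $\sigma_\rho=\pm1$ has density $1\pm\theta_k$ with respect to $\mu_k$. Flipping all labels shows that $\theta_k$ is symmetric about $0$. Since Kullback-Leibler divergence is at most $\chi^2$-divergence, $I(\sigma_\rho;Y_k)\le x_k$. It is therefore enough to prove $x_k\to0$.

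\paragraph{One hyperedge}
The part of $Y_{k+1}$ below one hyperedge at the root is an $m$-tuple of depth-$k$ observations. By Eq.~\eqref{eqn:broadcast}, its density given $\sigma_\rho=\pm1$, with respect to $\mu_k^{\otimes m}$, is
\begin{align} \label{eqn:p}
  p_\pm=1-\lambda+\lambda q_\pm,\qquad q_\pm=\prod_{i=1}^m(1\pm t_i),
\end{align}
where $t_i$ is the value of $\theta_k$ on the $i$-th observation. Expectations of these variables are taken under $\mu_k^{\otimes m}$, so $t_1,\ldots,t_m$ are i.i.d.~copies of $\theta_k$. The pair $(p_+,p_-)$ is exchangeable, and $\bE p_\pm=1$. As $0\le q_\pm\le2^m$, both $p_\pm$ are bounded away from $0$. Our potential is
\begin{align} \label{eqn:s}
  s_{k+1}=d\,\bE\left(\sqrt{p_+}-\sqrt{p_-}\right)^2\in[0,2d],\qquad k\ge0.
\end{align}

\paragraph{All hyperedges at the root}
Write $p_\pm=we^{\pm\ell}$, where $w=\sqrt{p_+p_-}$ and $\ell=\frac12\log(p_+/p_-)$. As a reference law for $Y_{k+1}$, draw $N\sim D$ and then $N$ independent samples from $\mu_k^{\otimes m}$. These give i.i.d.~copies $(w_j,\ell_j)$ of $(w,\ell)$. Put
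\begin{align}
  W=\prod_{j=1}^Nw_j,\qquad L=\sum_{j=1}^N\ell_j.
\end{align}
The hyperedges are conditionally independent given $\sigma_\rho$ and their number, so $Y_{k+1}$ has conditional densities $We^{\pm L}$. Its unconditional density is thus $W\cosh L$, and $\theta_{k+1}=\tanh L$. Using $1-\tanh^2L=\cosh^{-2}L$, we obtain
\begin{align} \label{eqn:change}
  \bE\sqrt{1-\theta_{k+1}^2}=\bE W,\qquad 1-x_{k+1}=\bE\frac W{\cosh L},
\end{align}
where expectations involving $W$ and $L$ are under the reference law.

\subsection{The vertex step} \label{sec:boht:vertex}

\begin{lemma}[Hellinger comparison] \label{lem:compare}
  Let $\kappa=0$ in the Poisson case and $\kappa=\frac3{4d}$ in the regular case. For every $k\ge1$,
  \begin{align}
    \bE\sqrt{1-\theta_k^2}&\ge1-\frac{s_k}2, \label{eqn:affinity}\\
    \bE\theta_k^4&\le4(s_k-x_k), \label{eqn:fourth}\\
    1-x_k&\ge\frac{e^{-s_k/2}}{\sqrt{1+s_k}}-\kappa s_k^2. \label{eqn:gauss}
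  \end{align}
\end{lemma}
\begin{proof}
  Use the notation of Section~\ref{sec:boht:prelim} for the step from depth $k-1$ to depth $k$, and write $s=s_k$. For $u\in\bR$, let $\phi(u)=\bE[we^{iu\ell}]$. Exchangeability gives $\phi(u)=\bE[w\cos(u\ell)]$, and this lies in $[-1,1]$ because $w\le\frac12(p_++p_-)$. By independence,
  \begin{align} \label{eqn:transform}
    \bE[We^{iuL}]=\bE[\phi(u)^N].
  \end{align}
  Taking expectations in
  \begin{align}
    \left(\sqrt{p_+}-\sqrt{p_-}\right)^2=p_++p_--2w=2w(\cosh\ell-1)\ge w\ell^2
  \end{align}
  shows that $d(1-\phi(0))=s/2$ and $d\,\bE[w\ell^2]\le s$. Since $\cos v\ge1-v^2/2$, it follows that
  \begin{align} \label{eqn:phi}
    0\le d(1-\phi(u))\le(1+u^2)\frac s2.
  \end{align}

  By Bernoulli's inequality, $\bE W=\bE[\phi(0)^N]\ge1-d(1-\phi(0))=1-s/2$. With Eq.~\eqref{eqn:change}, this is Eq.~\eqref{eqn:affinity}. Eq.~\eqref{eqn:fourth} follows because $\sqrt{1-\theta^2}\le1-\theta^2/2-\theta^4/8$.

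  Now let $Z$ be an independent standard Gaussian variable. We have $1/\cosh L\ge e^{-L^2/2}=\bE_Ze^{iZL}$, so Eqs.~\eqref{eqn:change} and~\eqref{eqn:transform} give
  \begin{align} \label{eqn:fourier}
    1-x_k\ge\bE[\phi(Z)^N].
  \end{align}
  In the Poisson case, by Eq.~\eqref{eqn:phi}, the right side is
  \begin{align}
    \bE e^{-d(1-\phi(Z))}\ge\bE e^{-(1+Z^2)s/2}=\frac{e^{-s/2}}{\sqrt{1+s}}.
  \end{align}
  For the regular case, note that every $z\in[-1,1]$ satisfies
  \begin{align}
    \left|z^d-e^{-d(1-z)}\right|\le d\left|z-e^{-(1-z)}\right|\le\frac d2(1-z)^2.
  \end{align}
  By Eq.~\eqref{eqn:phi}, the right side of Eq.~\eqref{eqn:fourier} then differs from $\bE e^{-d(1-\phi(Z))}$ by at most $\frac{s^2}{8d}\bE(1+Z^2)^2=\frac{3s^2}{4d}$. This proves Eq.~\eqref{eqn:gauss}.
\end{proof}

\begin{lemma}[A rational bound] \label{lem:calculus}
  For all $s\ge0$,
  \begin{align}
    1-\frac{e^{-s/2}}{\sqrt{1+s}}\le\frac s{1+0.745s}.
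  \end{align}
\end{lemma}
The proof takes one differentiation and is given in Appendix~\ref{sec:calculus}.

\begin{proposition}[Gain at a vertex] \label{prop:vertex}
  In the Poisson case, and in the regular case with $d\ge12000$, we have $s_k-x_k\ge2.21x_k^3$ for every $k\ge1$.
\end{proposition}
\begin{proof}
  Drop the index $k$. Since $x\le1$, we may assume $s\le4$. Eq.~\eqref{eqn:gauss} and Lemma~\ref{lem:calculus} give
  \begin{align}
    x\le\frac s{1+0.745s}+\frac{s^2}{16000}\le\frac s{1+0.744s},
  \end{align}
  where the second step uses $(1+0.744s)(1+0.745s)\le16$. Thus $\delta=s-x$ is non-negative and satisfies
  \begin{align}
    \delta\ge0.744\,x(x+\delta)\ge1.488\,x\sqrt{x\delta}.
  \end{align}
  If $\delta=0$, the first inequality forces $x=0$. Otherwise $\delta\ge1.488^2x^3\ge2.21x^3$.
\end{proof}

\subsection{The hyperedge step} \label{sec:boht:edge}
Expand the products in Eq.~\eqref{eqn:p} as $q_\pm=1+U\pm V$. Here $V$ is the sum of the monomials $\prod_{i\in I}t_i$ with $|I|$ odd, and $U$ is the sum of those with $|I|$ even and positive. The $t_i$ are independent and centered, so distinct monomials are orthogonal. For $m\le5$ this gives
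\begin{align} \label{eqn:V2}
  \frac1m\bE V^2=\frac1m\sum_{j\text{ odd}}\binom mjx_k^j\le x_k+2x_k^3+\frac15x_k^5\le x_k+2.2x_k^3.
\end{align}
Because $p_+-p_-=2\lambda V$ and $d\lambda^2\le\frac1m$, Eq.~\eqref{eqn:s} implies
\begin{align} \label{eqn:s-A}
  s_{k+1}\le\frac1m\bE\frac{V^2}A,\qquad\text{where}\quad A=\frac14\left(\sqrt{p_+}+\sqrt{p_-}\right)^2.
\end{align}

\begin{proposition}[Loss at a hyperedge] \label{prop:edge}
  If $|\lambda|\le\frac1{100}$, then for every $k\ge1$,
  \begin{align}
    s_{k+1}\le x_k+2.2x_k^3+51200|\lambda|(s_k-x_k).
  \end{align}
\end{proposition}
\begin{proof}
  Let $\tau=\max_i|t_i|\le1$. Counting monomials gives $|U|\le15\tau^2$ and $|V|\le16\tau$. Hence
  \begin{align}
    p_+p_-=(1+\lambda U)^2-\lambda^2V^2\ge1-30|\lambda|\tau^2-256\lambda^2\tau^2\ge1-33|\lambda|\tau^2.
  \end{align}
  The last expression lies in $[0.67,1]$. So $A\ge\sqrt{p_+p_-}\ge1-33|\lambda|\tau^2$, and $1/A\le1+50|\lambda|\tau^2$. Therefore
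  \begin{align}
    \frac{V^2}A\le V^2+12800|\lambda|\tau^4\le V^2+12800|\lambda|\sum_{i=1}^mt_i^4.
  \end{align}
  Substitute this into Eq.~\eqref{eqn:s-A}, and apply Eqs.~\eqref{eqn:V2} and~\eqref{eqn:fourth}.
\end{proof}

\subsection{Finishing the proof} \label{sec:boht:main}
\begin{proof}[Proof of Theorem~\ref{thm:boht}]
  Take $d_0=10^{16}$. Then $|\lambda|\le10^{-8}$, so the assumptions of this section hold and $51200|\lambda|\le0.001$. By Props.~\ref{prop:edge} and~\ref{prop:vertex}, for every $k\ge1$,
  \begin{align}
    s_k-s_{k+1}\ge0.999(s_k-x_k)-2.2x_k^3\ge(0.999\cdot2.21-2.2)x_k^3\ge0.007x_k^3.
  \end{align}
  Summing over $k$ gives $0.007\sum_{k\ge1}x_k^3\le s_1<\infty$. Hence $x_k\to0$.
\end{proof}

\section{Assortative models of any degree} \label{sec:assort}
In the Poisson case, only Prop.~\ref{prop:edge} and its error term required a large degree. For $\lambda\ge0$, convexity provides a replacement.

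\begin{proof}[Proof of Theorem~\ref{thm:boht-assort}]
  If $\lambda=1$, the number of children of a vertex has mean $md\le1$ and vanishes with positive probability. The hypertree is then almost surely finite, and $x_k\le\bP[\text{depth $k$ is non-empty}]\to0$.

  Let $0\le\lambda<1$ and $k\ge1$, and keep the notation of Section~\ref{sec:boht}. By the Cauchy-Schwarz inequality, $\sqrt{p_+p_-}\ge1-\lambda+\lambda\sqrt{q_+q_-}$. Thus
  \begin{align}
    A\ge1-\lambda+\lambda A_1,\qquad\text{where}\quad A_1=\frac14\left(\sqrt{q_+}+\sqrt{q_-}\right)^2.
  \end{align}
  If $A_1>0$, convexity of $z\mapsto1/z$ and the identity $q_+-q_-=2V$ give
  \begin{align} \label{eqn:convex}
    \frac{V^2}A\le(1-\lambda)V^2+\lambda\left(\sqrt{q_+}-\sqrt{q_-}\right)^2.
  \end{align}
  If $A_1=0$, both sides vanish. By independence, Bernoulli's inequality and Eq.~\eqref{eqn:affinity},
  \begin{align}
    \bE\left(\sqrt{q_+}-\sqrt{q_-}\right)^2
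    =2-2\left(\bE\sqrt{1-\theta_k^2}\right)^m
    \le2m\left(1-\bE\sqrt{1-\theta_k^2}\right)\le ms_k.
  \end{align}
  Eqs.~\eqref{eqn:V2}, \eqref{eqn:s-A} and~\eqref{eqn:convex} now yield
  \begin{align}
    s_{k+1}\le(1-\lambda)(x_k+2.2x_k^3)+\lambda s_k.
  \end{align}
  By Prop.~\ref{prop:vertex}, $s_k-s_{k+1}\ge0.01(1-\lambda)x_k^3$. Summing over $k$ shows that $x_k\to0$.
\end{proof}

\appendix

\section{Proof of the rational bound} \label{sec:calculus}
\begin{proof}[Proof of Lemma~\ref{lem:calculus}]
  With $c=0.745$, the claim reads
  \begin{align}
    \frac{e^{-s/2}}{\sqrt{1+s}}\ge\frac{1-(1-c)s}{1+cs}.
  \end{align}
  This is clear when $(1-c)s\ge1$. For smaller $s$, let $h(s)$ be the logarithm of the left side minus the logarithm of the right side. Then $h(0)=0$, and
  \begin{align}
    h'(s)=\frac1{(1+cs)(1-(1-c)s)}-\frac{2+s}{2(1+s)}
    =\frac{s\left[(3-4c)-(2c^2-1)s+c(1-c)s^2\right]}{2(1+s)(1+cs)(1-(1-c)s)}.
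  \end{align}
  We have $3-4c=0.02$, $2c^2-1<0.12$ and $c(1-c)>0.18$. The bracket is therefore at least $0.02(1-3s)^2\ge0$, and so $h(s)\ge0$.
\end{proof}

\section{Discussions} \label{sec:discuss}

\subsection{Comparison with the \texorpdfstring{$\chi^2$}{chi-squared} method}
\cite{Gu26} bounds the $\chi^2$-information of $N$ conditionally independent observations, each with $\chi^2$-information $x'$, by $1-(1-x')^N$. For $r=6$ at the KS threshold, the resulting recursion tends to
\begin{align}
  x\mapsto1-\exp\left(-x-2x^3-x^5/5\right)
\end{align}
as $d\to\infty$. This map sends $\frac12$ to a larger value, so it cannot rule out a non-trivial fixed point. Eq.~\eqref{eqn:gauss} replaces the function $e^{-s}$ by the larger function $e^{-s/2}/\sqrt{1+s}$, which is enough.

The vertex step does not use $r\le6$. That restriction matters in Eq.~\eqref{eqn:V2}: for $r=7$ the polynomial becomes $x+\frac{10}3x^3+x^5$, and the loss exceeds the gain in Prop.~\ref{prop:vertex}. This is consistent with the non-tightness results of \cite{GPo23,GPa24} for $r\ge7$.

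\subsection{Further directions}
\paragraph{Disassortative models}
We have not optimized $d_0$. Some degree assumption is necessary, because \cite{GPa24} showed that for $r=5,6$ the KS threshold is not tight when $\lambda$ is near its minimum. The exact range of negative $\lambda$ for which it is tight remains unknown to us.

\paragraph{Regular hypertrees}
The proof in Section~\ref{sec:assort} applies unchanged to regular hypertrees with $d\ge12000$. To reach every degree by this route, one would need to improve the vertex step, where we compared $z^d$ with the Poisson generating function.

\end{document}
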